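\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\dd}{{\rm d}}
\newcommand{\Fd}{F_{\rm dir}}
\newcommand{\Ff}{F_{\rm far}}

\begin{document}

\title{The cascade of classical Loschmidt echo decays in nonlinear Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove two-sided bounds for the classical Loschmidt echo of a localized density under a deterministic perturbation. They hold for symplectic Anosov maps of tori of any dimension whose local stretching rates are ordered. For cat maps they establish, for typical perturbations, the cascade of Lyapunov decays predicted by Veble and Prosen. For nonlinear maps they give a different law, a Legendre transform of the topological pressure. The cascade survives, but its $k$-th rate is strictly smaller than the sum of the $k$ largest Lyapunov exponents, unless that sum is the same on all periodic orbits.
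\end{abstract}

\maketitle

The sensitivity of chaotic motion to a change of the Hamiltonian is commonly measured by the {\em fidelity}, or {\em Loschmidt echo} \cite{Peres,Jalabert,Review}. Its classical version (CLE) \cite{PZ,BC,Eckhardt,BCV} is the overlap
\begin{equation}
F(t)=\int\rho(x)\rho(E_tx)\,\dd^Nx,\qquad E_t=f^{-t}\circ f_\delta^t .
\end{equation}
Here $f$ is a symplectic map in $N=2d$ dimensions, $f_\delta$ is a perturbation of strength $\delta$, and $\rho$ is an $L^2$ normalized density of small width $\nu$.

Following numerical evidence for a decay at the Lyapunov rate \cite{BC}, Veble and Prosen \cite{VP} predicted the cascade
\begin{equation}
F(t)\approx\prod_{j=1}^d\min\{1,(\nu/\delta)e^{-\lambda_jt}\},
\label{VP}
\end{equation}
with successive rates $\lambda_1$, $\lambda_1+\lambda_2,\dots$, down to the plateau $\nu^N$. They later treated many-body systems \cite{VP2}. Their argument is heuristic. It assumes that the stretching factors divided by $e^{\lambda_jt}$ converge, that different directions spread independently, and that the spreading kernels are finite and nonzero at the origin. For the quantum echo with one degree of freedom, semiclassical arguments indicate that fluctuations of the stretching lower the averaged rate \cite{STB,WCLP}. Related averages govern the decay of passive scalars \cite{BF}. The rigorous work on the CLE of hyperbolic maps known to us concerns random perturbations and the long-time limit \cite{LMV}.

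In this letter we dispense with all three assumptions and prove the following. (i) The CLE is bounded above and below by averages over the packet of the product (\ref{VP}) formed with {\em finite-time} exponents. (ii) For irreducible cat maps, loxodromic ones included, this proves (\ref{VP}) down to the plateau for typical perturbations. (iii) For nonlinear maps, (\ref{VP}) is replaced by the variational law (\ref{law}). Its steps have rates $\gamma(k)\le\lambda_1+\dots+\lambda_k$, and we determine when equality holds. The inequality is strict already for the perturbed cat map of Ref.~\cite{VP}, which we treat without any averaging.

Let $f$ be a $C^\infty$ Anosov map of $\mathbb T^N$ preserving the standard symplectic form $\omega$, and let $m$ be the volume. We use the basic theory of such maps freely: shadowing, bounded distortion, absolute continuity of the foliations, and density of unstable leaves \cite{KH,Bowen}. We make one structural hypothesis. The stable bundle $E^s$ splits into H\"older invariant subbundles on which $Df$ acts, in some H\"older metric, by similarities. Their factors $e^{-\chi_j(x)}$, listed with multiplicity, obey
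$$\chi_1\ge\dots\ge\chi_d>0$$
everywhere. This holds for all Anosov maps with $d=1$ and for all cat maps diagonalizable over $\mathbb C$. It also holds for all maps $C^1$-close to a cat map whose eigenvalues have distinct moduli (see also \cite{general}).

Both $E^s$ and $E^u$ are Lagrangian, and $\omega$ identifies $E^u$ with the dual of $E^s$. Hence $E^u$ splits in the same way, with factors $e^{\chi_j}$. We take all these subbundles to be orthogonal and set
$$
\sigma_j(x,t)=\exp\sum_{n<t}\chi_j(f^nx),\qquad\lambda_j=\int\chi_j\,\dd m ,
$$
with $\chi_{d+1}=0$. The finite-time version of (\ref{VP}) is
\begin{equation}
G_t(x)=\prod_{j=1}^d\min\Big\{1,\frac{\nu}{\delta\,\sigma_j(x,t)}\Big\}.
\end{equation}

The perturbed map is $f_\delta=f\circ g_\delta$, where $g_\delta$ is the time-$\delta$ Hamiltonian flow of a smooth function $V$ on the torus. On the local unstable manifold of a point $y$ we define the Melnikov-type potential (cf.\ \cite{DR})
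\begin{equation}
S_y(y')=\sum_{n\ge1}\big[V(f^{-n}y')-V(f^{-n}y)\big].
\label{Mel}
\end{equation}
We call $V$ {\em nondegenerate} if some $S_y$ has a nondegenerate critical point. We call it {\em Morse} if all critical points of all $S_y$ are nondegenerate. To give a meaning to ``typical'', in the spirit of prevalence \cite{HSY}, we embed an arbitrary $V$ in the family
\begin{align}
V_a&=V+U_a\circ f-U_a,\qquad a\in\mathbb R^{2N},\label{fam}\\
U_a(x)&=\sum_{i=1}^N(a_i\cos2\pi x_i+a_{N+i}\sin2\pi x_i).\nonumber
\end{align}
The mean over $a$ in a fixed ball, however small, is denoted by $\langle\cdot\rangle$.

Let $B(R)$ be the ball of radius $R$ about a center $x_{\rm c}$, and let $\rho$ be uniform on $B=B(\nu)$. Then $F$ is the fraction of points $x\in B$ with $E_tx\in B$. Fix a small $r>0$ depending only on $f$. A return is {\em direct} if $f^nE_tx$ stays within $r$ of $f_\delta^nx$ for $0\le n\le t$, and {\em far} otherwise. Accordingly $F=\Fd+\Ff$. We put
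$$
Q_t(R)=\frac1{m(B)}\int_{B(R)}G_t\,\dd m,\qquad\bar Q_t=\int G_t\,\dd m .
$$
Throughout, $\nu$ and $\delta/\nu$ are sufficiently small, $\ell=\log(\nu/\delta)$, and $1\le t\le K\ell$ with $K$ fixed but arbitrary. Positive constants $c,C$ are independent of $\delta,\nu,t,x_{\rm c}$, and $\asymp$ means equality up to such factors. The packet is {\em unfolded} if $\nu\min_x\sigma_d(x,t)$ exceeds a suitable large constant, so that it has spread in every unstable direction.

\medskip\noindent{\bf Theorem 1.} {\em The following hold for every center.

(a) If $V$ is nondegenerate and the packet is unfolded, then $\Fd\ge c\,Q_t(\nu/4)$. For every $V$, the function $V_a$ is nondegenerate for an open set of $a$ of full measure.

(b) For every $V$, $\langle\Fd\rangle\le C\,Q_t(2\nu)$. If $d=1$, $V$ is Morse and the packet is unfolded, this holds without the mean.

(c) $\Ff=0$ as long as $\delta\nu\max_x\sigma_1(x,t)\le c$. If $d=1$, or if $f$ is linear with characteristic polynomial irreducible over $\mathbb Q$, then $\langle\Ff\rangle\le C\nu^N$ at later times too.

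The same statements hold for the echo $\bar F$ averaged over the center, with $\bar Q_t$ in place of $Q_t$ and with no unfolding condition.}\medskip

By Markov's inequality, (b) also controls individual perturbations. Outside a fraction $C/\ell$ of the parameters $a$, we have $\Fd\le\ell^2Q_t(2\nu)$ for all $t\le K\ell$ at once. The same applies to (c). The factor $\ell^2$ does not affect decay rates. The first condition in (c) covers the whole range $t\le K\ell$ when $\nu$ is below a suitable power of $\delta/\nu$.

The proof starts from a linear estimate of Levinson type \cite{BL}. Fix a reference orbit $o_n=f^no$, $0\le n\le t$, and put $A_n=Df(o_n)$. Let $P$ project onto the stable subbundles carrying $\chi_1,\dots,\chi_k$, along all the other subbundles, and let $P'=1-P$. Positive weights $w_n$ are {\em admissible} if $w_{n+1}/w_n$ lies between the largest factor of $A_n$ on the range of $P$ and its smallest factor on the range of $P'$.

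\medskip\noindent{\bf Lemma.} {\em If $\sum_n\|H_n\|$ is small enough, the equation $v_{n+1}=(A_n+H_n)v_n+g_n$ has exactly one solution with given $Pv_0$ and $P'v_t$. For admissible weights,
\begin{equation}
\max_n\frac{|v_n|}{w_n}\le C\Big(\frac{|Pv_0|}{w_0}+\frac{|P'v_t|}{w_t}+\sum_n\frac{|g_n|}{w_n}\Big).
\label{lin}
\end{equation}
Let $g=0$. On solutions with $P'v_t=0$, the determinant of $Pv_0\mapsto Pv_t$ is comparable to its value at $H=0$. The same holds for $P'v_0\mapsto P'v_t$ on solutions with $Pv_0=0$.}\medskip

To see this, sum the $P$ component forward from $0$ and the $P'$ component backward from $t$. By admissibility the propagators of $A_n$ do not increase the weighted norm. The terms with $H_n$ therefore define an operator of norm at most $C\sum\|H_n\|<1/2$, which gives existence, uniqueness and (\ref{lin}). If $g=0$ and $P'v_t=0$, then (\ref{lin}) on the interval $[n,t]$ gives $|v_n|\le C|Pv_n|$. Hence $Pv_{n+1}=(A_n+O(\|H_n\|))Pv_n$, and the determinant changes by the factor $\prod_n(1+O(\|H_n\|))$. The last claim is symmetric.

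Next we introduce coordinates on orbit segments. Let $s\in E^s(o_0)$ and $u\in E^u(o_t)$, with $|s|,|u|\le r$. There is a unique $f_\delta$-orbit $x_n$ within $Cr$ of $o_n$ such that $x_0-o_0$ has stable part $s$ and $x_t-o_t$ has unstable part $u$. This is the implicit function theorem behind shadowing, whose linear part has an inverse bounded uniformly in $o$ and $t$. The derivatives of $x_n$ in $(s,u,\delta,a)$ up to third order are thus uniformly bounded. Write $z_n$ for $x_n$ at $\delta=0$, so that $x_n-z_n=O(\delta)$. Hyperbolicity gives, for some $\theta<1$,
\begin{gather}
|z_n-o_n|\le Cr(\theta^n+\theta^{t-n}),\label{close}\\
|\partial_sz_n|\le C\theta^n,\qquad|\partial_u^iz_n|\le C\theta^{t-n}\quad(i=1,2,3).\label{der}
\end{gather}
A bound like (\ref{close}) holds for any two $f$-orbits that remain $Cr$-close. Moreover $t\delta\le K\nu$. The Lemma therefore applies to the linearization along any of these orbits, and to the mean value equation for the difference of two such $f$-orbits.

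We call the set of points $x_0(s,u)$ a {\em cell}, and its subsets of fixed $s$ {\em fibers}. The Lemma with $k=d$ and $w_n=\sigma_d(o,n)$ shows that fibers have diameter at most $C/\sigma_d(o,t)$. It also gives, with or without the perturbation,
\begin{equation}
\dd m\asymp\dd s\,\dd u/(\sigma_1\cdots\sigma_d)(o,t).
\label{jac}
\end{equation}
By (\ref{close}) and H\"older continuity, $\sigma_j(z_0,t)\asymp\sigma_j(o,t)$, and so $G_t(z_0)\asymp G_t(o)$.

Any set is covered with bounded multiplicity by unperturbed cells centered in it. It suffices to take a maximal set of centers whose orbits are pairwise $cr$ apart at some time $n\le t$. By shadowing, the corresponding perturbed cells also have bounded multiplicity, and they cover the torus if the set is the whole torus.

We now compute how the perturbation moves the end point. Write $x_t-z_t=\delta\beta$, with $\beta\in E^s(o_t)$. Then $\beta=\beta_0+O(\delta)$ in the $C^1$ norm in $(u,a)$. Let $\dot x_n=\partial_\delta x_n|_{\delta=0}$ and $v_n=(\partial_uz_n)e$, where $e\in E^u(o_t)$. Since $Df$ is symplectic,
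$$
\omega(\dot x_{n+1},v_{n+1})=\omega(\dot x_n,v_n)+\dd V(z_n)v_n .
$$
Both $\dot x_0$ and $v_0$ lie in the Lagrangian space $E^u(o_0)$, while $\dot x_t=\beta_0$ and $v_t-e$ lie in $E^s(o_t)$. Summation gives
\begin{equation}
\omega(\beta_0,e)=(\partial_uS)e,\qquad S(s,u)=\sum_{n<t}V(z_n).
\label{grad}
\end{equation}
So $\beta_0$ is the gradient of the action $S$.

Let $y'(u)$ be the point with coordinate $u$ on the local unstable manifold of $o_t$. Splitting the sum at $n=t/2$ and using (\ref{der}), we find
$$
S(s,u)-S(s,0)=S_{o_t}(y'(u))+O(\theta^{t/2}).
$$
Both functions are bounded in $C^3$. Their difference therefore tends to zero in $C^2$ as $t\to\infty$, uniformly in $o$ and $s$. For the same reason $S_y$ depends continuously on $y$ in $C^2$.

The central step is to find which displacements of the end point lead back to the packet. Let $k$ be the number of $j$ with $\delta\sigma_j(o,t)>\nu$. There are admissible weights with
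$$w_0=\nu,\qquad w_t=\delta .$$
For $k\ge1$ take $w_n=\nu\,\sigma_k(o,n)^{-b}\sigma_{k+1}(o,n)^{b-1}$ with a suitable $b\in[0,1]$. For $k=0$ take $w_n=\nu\,\sigma_1(o,n)^{-b}$ with $b\ge1$. These weights decrease at a uniform geometric rate (for $k=d$ because $t\le K\ell$), so $\sum w_n\le C\nu$.

We seek a second $f$-orbit $z'_n=z_n+\Delta_n$ with
$$
P\Delta_0=\eta,\qquad P'\Delta_t=\zeta\in P'E^s(o_t).
$$
Here $\eta$ has $k$ components and $\zeta$ has $d-k$. Let $\varrho=|\eta|/\nu+|\zeta|/\delta$ be at most a fixed $\varrho_0$. The equation is $\Delta_{n+1}=Df(z_n)\Delta_n+O(|\Delta_n|^2)$. On the set $|\Delta_n|\le C\varrho_0w_n$, its nonlinear term has Lipschitz constant $O(\varrho_0\nu)$ in the norms of (\ref{lin}). The contraction principle gives a solution, smooth in $(u,\eta,\zeta)$, with $|\Delta_n|\le C\varrho\,w_n$. By the uniqueness in the Lemma, no other $f$-orbit within $Cr$ of $o_n$ has these data.

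Write $\Delta_t=\delta\,Y_u(\eta,\zeta)\in E^s(o_t)$. Then
\begin{gather}
|Y_u|+|\partial_uY_u|\le C\varrho,\label{Y1}\\
|\det\partial_{\eta,\zeta}Y_u|\asymp\delta^{-d}/(\sigma_1\cdots\sigma_k)(o,t).\label{Y2}
\end{gather}
Indeed, $\partial_u\Delta_n$ solves the equation linearized along $z'_n$, with zero boundary data and with source
$$
[Df(z'_n)-Df(z_n)]\partial_uz_n=O(\varrho\,w_n\theta^{t-n}).
$$
Hence (\ref{lin}) gives (\ref{Y1}). The map $(\eta,\zeta)\mapsto(P\Delta_t,\zeta)$ has a block triangular derivative, so the determinant statement of the Lemma gives (\ref{Y2}). Furthermore $Y_u$ is injective, since an orbit is determined by its end point. The domain $\{\varrho\le\varrho_0\}$ has volume $\asymp\nu^k\delta^{d-k}$, and therefore
\begin{equation}
{\rm vol}\,Y_u(\{\varrho\le\varrho_0\})\asymp G_t(o).
\label{vol}
\end{equation}

The upper bound (b) now follows. Suppose that $x_0\in B$ returns directly. The orbit $z'_n=f^nE_tx_0$ then has $|\Delta_0|\le C\nu$ and $\Delta_t=\delta\beta$. Hence $\beta$ lies in the set (\ref{vol}), for a fixed $\varrho_0$. At given $(s,u)$ this set does not depend on $a$.

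Replacing $V$ by $V_a$ adds $U_a(z_t)-U_a(z_0)$ to $S$. The linear map $a\mapsto\dd U_a(z_t)$ is onto with a bounded right inverse. The unstable part of $\partial_uz_t$ is the identity, and $\partial_uz_0=O(\theta^t)$. By (\ref{grad}), for large $t$ the map $a\mapsto\beta$ is therefore uniformly bi-Lipschitz on a family of parallel $d$-dimensional slices of the parameter ball. So a direct return occurs for a set of $a$ of measure at most $CG_t(o)$. For bounded $t$ this is trivial, as $G_t=1$. Since $x_0\in B$ implies $z_0\in B(2\nu)$, integrating with (\ref{jac}) and summing over cells gives $\langle\Fd\rangle\le CQ_t(2\nu)$.

If $d=1$ and $V$ is Morse, we integrate over $u$ instead of $a$. Only $k=1$ needs an argument, and then $t$ is large. The set (\ref{vol}) is an interval containing $0$, so a direct return requires $|\beta|\le CG_t(o)$. Compactness gives $|\beta|+|\partial_u\beta|\ge c$, and $\beta$ is bounded in $C^2$. The condition thus holds for a set of $u$ of measure at most $CG_t(o)$. For an unfolded packet every fiber meeting $B$ lies in $B(3\nu/2)$, and we sum as before.

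For the lower bound, let $y_*$ be a nondegenerate critical point of (\ref{Mel}). By (\ref{grad}) and the $C^2$ convergence, $y_*$ has a neighborhood $O$ with the following property. If $o_t\in O$ and $t$ is large, then for every $s$ the map $u\mapsto\beta$ has an inverse branch $\beta^{-1}$ on $|\beta|\le c$, with bounded derivative.

Take $\varrho\le\varrho_0$ with $\varrho_0$ now small. By (\ref{Y1}), the map $u\mapsto\beta^{-1}(Y_u(\eta,\zeta))$ is a contraction of the ball $|u|\le r$. At its fixed point $u(\eta,\zeta)$ we have $x_t=z'_t$. Thus $E_tx_0=z'_0$, and the orbits $x_n$ and $z'_n$ stay within $C(\varrho_0\nu+\delta)\le\nu/4$ of each other. The map $(\eta,\zeta)\mapsto u$ is injective, because $u$ determines $z_n$ and $z'_t$. Its Jacobian is
$$
|\det\partial_{\eta,\zeta}Y_u|\,/\,|\det(\partial_u\beta-\partial_uY_u)|,
$$
and the denominator is bounded. By (\ref{Y2}), a fraction at least $cG_t(o)$ of each fiber comes back directly to within $\nu/4$ of where it started.

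Cover $W=B(\nu/2)\cap f^{-t}O$ by cells. The packet is unfolded, so the fibers meeting $W$ lie in $B(3\nu/4)$, also after perturbation. Hence $m(B)\Fd\ge c\int_WG_t\,\dd m$.

To remove the restriction to $O$, we use the density of unstable leaves. There is a fixed $t_1$ such that $f^{t_1}$ maps a fixed fraction of every unstable disc of radius $r$ into $O$, and likewise for $C^1$-close discs. Cover $B(\nu/4)$ by unperturbed cells of duration $t-t_1$. Their fibers meeting $B(\nu/4)$ lie in $B(\nu/2)$ and become such discs at time $t-t_1$. On each of them $G_t$ is constant up to a bounded factor. Hence $\int_WG_t\,\dd m\ge c\int_{B(\nu/4)}G_t\,\dd m$, which is the bound in (a).

Averaging over the center gives each point $x$ a weight between $0$ and $1$. The weight is at least $c$ if $|E_tx-x|\le\nu/4$, and it vanishes if $|E_tx-x|>2\nu$. The preceding arguments then apply with all balls replaced by the torus, so the size of the fibers plays no role. Bounded $t$ is trivial, since then $E_tx-x=O(\delta)$.

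To complete (a) we show that nondegeneracy is typical. Fix any $a$. For each $t$ choose a point that maximizes $\sum_{n=1}^tV_a\circ f^{-n}$, and let $y$ be a limit of such points. Then $S_y\le0=S_y(y)$ on the unstable disc of radius $r$ about $y$. A shift of $a$ by $a'$ adds $U_{a'}(y')-U_{a'}(y)$ to $S_y(y')$. Choose $a_*$ so that $U_{a_*}=\sum_i\cos2\pi(x_i-y_i)$. For every $h>0$, all parameters within $ch$ of $a+ha_*$ make $S_y$ strictly negative on the boundary of the disc.

The parameters for which no disc has this property form a closed set. We have just shown that this set has no density points, so it is null. The property forces an interior maximum, and it persists when $y$ is moved to a nearby point of a fixed countable dense set. Thus, for almost every $a$, one of countably many fixed discs carries a critical point. On each of these discs $(y',a)\mapsto\dd S_y(y')$ is a submersion. By Sard's theorem, all critical points on them are nondegenerate for almost every $a$. Openness is clear.

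We turn to far returns. For such a return, the $f$-orbits $z_n$ and $z'_n=f^nE_tx_0$ start within $3\nu$ and end within $C\delta$ of each other, but are more than $r/2$ apart at some time. Let $n_1\le n_2$ be the first and last such times. On $[0,n_1]$ and $[n_2,t]$ their difference evolves by a summable perturbation of $Df(z_n)$. Since $Df$ and its inverse have norm $e^{\chi_1}$,
\begin{equation}
\nu\,\sigma_1(z_0,n_1)\ge c,\qquad\delta\,\sigma_1(z_{n_2},t-n_2)\ge c .
\label{far}
\end{equation}
Multiplying these proves the first claim of (c). For the other two we use the bi-Lipschitz dependence on $a$ again. It then suffices to show that, among the points $z_t+v$ with $v\in E^s(o_t)$ and $|v|\le C\delta$, at most a fraction $C\nu^N$ have backward orbits that stray in this way and land in $B$.

Let $d=1$, and suppose that such a point exists. Iterate the segment $\{z_t+v\}$ backward until its length first exceeds $r/2$. This happens at a time $n\ge n_2$, and the distortion up to then is bounded. By (\ref{far}), $\nu\sigma_1(z_0,n)\ge c$. With a smaller $c$ this holds throughout $B(2\nu)$. Otherwise the whole ball would follow one orbit up to time $n$, and $\sigma_1$ would be comparable at all its points. Attach an unstable curve of length $r$ to each point of the iterated segment that lies in $f^nB$. These curves lie in $f^nB(C\nu)$, whose area is at most $C\nu^2$. By absolute continuity, their base points fill a length at most $C\nu^2$, as required.

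Let $f$ be linear and irreducible, so that $G_t$ is constant. A far return requires $f^{-t}v$ to lie within $3\nu$ of a nonzero integer vector $\mathbf n$. Each $\mathbf n$ accounts for a fraction at most $CG_t$ of the $v$. In eigencoordinates $L_1,\dots,L_N$, the possible $\mathbf n$ lie in a centered box with $d$ sides $C\nu$ and $d$ sides $C\max\{\nu,\delta\sigma_j\}$. Its volume is $\asymp\nu^N/G_t$.

The forms $L_i$ can be chosen Galois conjugate, with algebraic integer coefficients. Then $\prod_iL_i(\mathbf n)$ is a nonzero integer for $\mathbf n\ne0$. Any box of small enough volume therefore contains at most one integer point. By subdivision, our box contains at most $C\nu^N/G_t$ nonzero ones. This completes the proof of Theorem 1.

For linear maps $G_t$ equals the right side of (\ref{VP}), and result (ii) follows for unfolded packets and for $\bar F$. For nonlinear maps the average of $G_t$ has to be evaluated. For $0\le\kappa\le d$ let $\alpha_j=\min\{1,\max\{0,\kappa-j+1\}\}$, and define
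\begin{equation}
\gamma(\kappa)=-\lim_{t\to\infty}\frac1t\log\int\prod_j\sigma_j(x,t)^{-\alpha_j}\dd m .
\end{equation}
The integrand is the reciprocal of Falconer's singular value function \cite{Falconer}. For $d=1$, $\gamma(1)$ is the exponent proposed for the quantum echo in \cite{STB}. We write $\gamma'_\pm$ for the one-sided derivatives, with $\gamma'_+(d)=0$.

\medskip\noindent{\bf Theorem 2.} {\em The limit exists, and
\begin{equation}
\log\bar Q_t=-\max_{0\le\kappa\le d}\,[\,t\gamma(\kappa)-\kappa\ell\,]+O(\sqrt t).
\label{law}
\end{equation}
Let $k\in\{1,\dots,d\}$. If $\lambda_k>\lambda_{k+1}$, then $\gamma'_+(k)<\gamma'_-(k)$. For $\ell/t$ in a compact subset of the open interval between these numbers,
\begin{equation}
\bar Q_t\asymp(\nu/\delta)^ke^{-\gamma(k)t}.
\label{step}
\end{equation}
Finally, $\gamma(k)\le\lambda_1+\dots+\lambda_k$. Equality holds if and only if the sum of the $k$ largest exponents is the same on all periodic orbits.}\medskip

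We use the following facts \cite{Bowen,PP}. A H\"older potential $\varphi$ has a unique equilibrium state, and it has full support. It gives a cell the mass $\asymp\exp[\sum_{n<t}\varphi(o_n)-t\mathcal P(\varphi)]$, where $\mathcal P$ is the pressure. It is the derivative of $\mathcal P$ at $\varphi$, and under it Birkhoff sums of H\"older functions have variance $O(t)$. The constants are uniform along segments of potentials. Two potentials have the same equilibrium state exactly when their difference has the same mean on all periodic orbits.

Put $\psi_\kappa=\sum_j\alpha_j\chi_j$. Then $\psi_d$ is the logarithm of the unstable Jacobian, so $m$ is the equilibrium state of $-\psi_d$, with pressure zero. Let $m_\kappa$ be the equilibrium state of $-\psi_d-\psi_\kappa$. Comparing the two measures cell by cell gives
\begin{equation}
\gamma(\kappa)=-\mathcal P(-\psi_d-\psi_\kappa).
\label{press}
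\end{equation}
With $X_j=\log\sigma_j-\ell$ we have the identity
$$
G_t=e^{\kappa\ell-\Phi}\prod_j\sigma_j^{-\alpha_j},\quad\Phi=\sum_j(X_j^+-\alpha_jX_j)\ge0,
$$
where $X^+=\max\{X,0\}$. The same comparison yields
\begin{equation}
\bar Q_t\asymp e^{\kappa\ell-t\gamma(\kappa)}\int e^{-\Phi}\dd m_\kappa .
\label{tilt}
\end{equation}
Since $\Phi\ge0$, this proves the upper bound in (\ref{law}).

Now let $\kappa$ be a maximizer in (\ref{law}). By (\ref{press}), $\gamma'_-(\kappa)$ and $\gamma'_+(\kappa)$ are the $m_\kappa$-means of $\chi_j$ with $j=\lceil\kappa\rceil$ and $j=\lfloor\kappa\rfloor+1$, respectively. Maximality and the ordering of the $\chi_j$ show that the mean of $X_j$ is nonnegative when $\alpha_j>0$ and nonpositive when $\alpha_j<1$. So $\Phi$ vanishes when each $X_j$ is replaced by its mean. As $\Phi$ is Lipschitz in the $X_j$, the variance bound gives $\int\Phi\,\dd m_\kappa\le C\sqrt t$. Jensen's inequality completes the proof of (\ref{law}), which is valid for every real $\ell$.

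The jump $\gamma'_-(k)-\gamma'_+(k)=\int(\chi_k-\chi_{k+1})\dd m_k$ is positive when $\lambda_k>\lambda_{k+1}$, because $m_k$ has full support. In the stated range of $\ell/t$, the $m_k$-mean of $X_j$ is at least $ct$ for $j\le k$ and at most $-ct$ for $j>k$. By Chebyshev's inequality $\Phi=0$ with probability $1-O(1/t)$, and (\ref{tilt}) gives (\ref{step}).

Inserting $m$ in the variational principle for (\ref{press}) gives $\gamma(k)\le\int\psi_k\,\dd m=\lambda_1+\dots+\lambda_k$. Equality means $m_k=m$, which is the periodic orbit condition. Theorem 2 is proved.

The same rates govern individual packets. Suppose that a function $g>0$ changes by a bounded factor along local stable manifolds and under $x\mapsto fx$. Then its mean over any disc of fixed size that is $C^1$-close to an unstable disc is $\asymp\int g\,\dd m$. Indeed, after boundedly many steps the disc crosses every local stable manifold, and the stable holonomy has bounded Jacobian. This applies to $G_t$ and to $(\sigma_1\cdots\sigma_k)^{-1}$.

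For $d=1$, let $t_0$ be the first time with $\nu\sigma_1(x_{\rm c},t_0)\ge1$. Then $f^{t_0}$ stretches the unstable curves across the packet to length of order one, with bounded distortion. On the packet $\sigma_1(x,t)\asymp\sigma_1(f^{t_0}x,t-t_0)/\nu$. Hence, for {\em every} center and $t>t_0$, both $Q_t(\nu/4)$ and $Q_t(2\nu)$ are comparable to $\bar Q_t$ after the substitution
\begin{equation}
t\to t-t_0,\qquad\ell\to\log(\nu^2/\delta).
\label{sub}
\end{equation}

For general $d$, put $h_t(R)=e^{\gamma(k)t}\int_{B(R)}(\sigma_1\cdots\sigma_k)^{-1}\dd m$ and $h=\liminf_{t\to\infty}h_t$. Suppose that $B(R)$ is unfolded at time $t$. Averaging over the fibers of cells of duration $t$ gives
$$
c\,h_{t'}(R/2)\le h_t(R)\le C\,h_{t'}(2R),\qquad t'\ge t .
$$
In the window $\max_x\sigma_{k+1}\le\nu/\delta\le\min_x\sigma_k$ we have $G_t=(\nu/\delta)^k/(\sigma_1\cdots\sigma_k)$. There the bounds (a) and (b) for an unfolded packet become
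$$
(\nu/\delta)^ke^{-\gamma(k)t}/m(B)
$$
multiplied by the time-independent amplitudes $c\,h(\nu/8)$ and $C\,h(4\nu)$. Taking $t=C\log(1/R)$ above shows that $cR^C\le h(R)\le C$. Since $h$ is monotone, the ratio $h(4\nu)/h(\nu/8)$ exceeds a number $\Lambda>1$ for at most a fraction $C/\log\Lambda$ of the radii $\nu=2^{-i}$.

As a first illustration we take the perturbed cat map of Ref.~\cite{VP},
$$
\bar p=p+q-\frac{\mu-\delta}{2\pi}\sin2\pi q,\qquad\bar q=q+\bar p,
$$
with $0<\mu\le0.3$. In terms of $\phi=2\pi q$ we have $V\propto\cos\phi$, and the unperturbed motion is
$$\phi_{n+1}+\phi_{n-1}=3\phi_n-\mu\sin\phi_n .$$
The slopes $b_n=\dd\phi_{n-1}/\dd\phi_n$ obey $b_{n+1}=1/(3-\mu\cos\phi_n-b_n)$, which maps $[1/3,4/9]$ into its interior. So the map is Anosov, with $9/4\le e^{\chi_1}\le3$.

Along an unstable manifold let $D_n=\dd\phi_{-n}/\dd\phi_0\le(4/9)^n$. With sums over $n\ge1$, we have $\sum D_n\le4/5$ and $\sum D_n^2\le16/65$. Differentiating the recursion twice and summing, with $D'_0=0$, gives
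$$
2.7\sum|D'_n|\le2\sum|D'_n|+0.3\sum D_n^2 ,
$$
so $\sum|D'_n|\le48/455$. After relabeling time, the derivative of (\ref{Mel}) is proportional to $\sin\phi_0+\sum D_n\sin\phi_{-n}$. At any zero of this expression $|\cos\phi_0|\ge3/5$, so its derivative there has modulus at least $3/5-16/65-48/455>0$. Thus $V$ is Morse. It is also nondegenerate, since we showed that some $S_y$ has a maximum.

The fixed point $\phi=0$ has $3-\mu\cos\phi=3-\mu$. The period-three orbit $(0,\pi,\pi)$ has the values $3-\mu,3+\mu,3+\mu$, and hence a larger exponent. By Theorem 2, $\gamma(1)<\lambda_1$.

Now take $\delta=\nu^2$ and $1.3\le t/\log(1/\nu)\le2.7$. For small $\nu$, the bounds on $\chi_1$ show that the packet is unfolded and that $\Ff=0$. Theorem 1 and (\ref{sub}) give
\begin{equation}
F(t)\asymp e^{-\gamma(1)(t-t_0)},\qquad\gamma(1)<\lambda_1,
\end{equation}
for this one perturbation and for every position of the packet.

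The gap is small in this example. To first order in $\mu$, the fluctuating part of $\chi_1$ is $-\mu\cos\phi/\sqrt5$ up to a coboundary. Half its variance gives the leading-order estimate $\lambda_1-\gamma(1)\approx\mu^2/20$. At $\mu=0.3$ this is about half a percent of $\lambda_1$, which is consistent with the Lyapunov slope reported in \cite{VP}.

The two four-dimensional cat maps of Ref.~\cite{VP} have the characteristic polynomials
\begin{gather*}
x^4-8x^3+16x^2-8x+1,\\
x^4-2x^3+4x^2-2x+1 .
\end{gather*}
Their roots satisfy $x+1/x=4\pm\sqrt2$ and $x+1/x=1\pm{\rm i}$, respectively. No root is rational. A quadratic integer factor would have to pair a root with its reciprocal, and such a pair has an irrational sum. Both polynomials are therefore irreducible. For typical perturbations, Theorem 1 proves the rates $\lambda_1$ and $\lambda_1+\lambda_2$ for the first map and $2\lambda_1$ for the second, down to the plateau. This holds for $\bar F$ from the start, and for each packet once it is unfolded.

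In conclusion, the decay of the CLE is a cascade whose rates are the pressures (\ref{press}). They equal sums of Lyapunov exponents only when all periodic orbits share those sums. The rates do not depend on the perturbation, because the echo is carried by orbits on which the perturbing action is stationary in the relevant directions, and a single-valued $V$ always has such orbits. We have not treated flows, or far returns after their onset in nonlinear maps with $d\ge2$. For $d\ge2$ the upper bound is proved for most members of each family (\ref{fam}), and not for a prescribed member.

\begin{thebibliography}{99}
\bibitem{general} The last step of the cascade needs no splitting of $E^s$. Let $f$ be any symplectic Anosov map of the torus, with $\|Df|_{E^s}\|\le e^{-\chi}<1$ in an adapted metric. For $t\ge\ell/\chi$ the weights $w_n=\nu e^{-n\ell/t}$ are admissible for $k=d$. The proofs of Theorem 1(a,b) for $\bar F$ then apply with $G_t=(\nu/\delta)^d/|\det Df^t|_{E^u}|$. The rate is $-\mathcal P(-2\log|\det Df|_{E^u}|)$, the order-two R\'enyi entropy.
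\end{thebibliography}

\end{document}
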